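\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf H}
\newcommand{\Ca}{\mathbf{Ca}}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\G}{\mathbf G_2}
\newcommand{\F}{\mathbf F_4}
\newcommand{\g}{\mathfrak g}
\newcommand{\Her}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{exs}{Examples}

\title[Taut orbits of simple Lie groups]{Taut orbits in reducible representations of compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

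\begin{abstract}
We determine all taut orbits in the representations of compact simple Lie groups whose irreducible summands are taut. It follows that such a representation is taut as soon as one substantial principal orbit is taut.
\end{abstract}

\maketitle

\section{Introduction}

Gorodski~\cite{Go} classified the reducible representations of compact simple Lie groups in which \emph{every} orbit is taut. We prove the following classification of \emph{individual} taut orbits.

\begin{thm}\label{thm:main}
Let $V$ be a sum of nontrivial taut irreducible representations of a compact connected simple Lie group $G$. A substantial orbit in $V$ is taut if and only if it is equivalent to an extrinsic product of orbits, each of which lies in an irreducible summand or appears in the following table, up to automorphisms of $G$.
{\small
\[ \begin{array}{|c|c|c|}
\hline
\SO n,\ n\geq3,\ n\neq4 & k\R^n,\ 2\leq k\leq n & St_k(\R^n)\\
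\SU n,\ n\geq3 & k\C^n,\ 2\leq k<n & St_k(\C^n)\\
\SP n,\ n\geq2 & k\Q^n,\ 2\leq k\leq n & St_k(\Q^n)\\
\G & 2\R^7 & St_2(\R^7)\\
\Spin7 & k\R^8,\ k=2,3 & St_k(\R^8)\\
\Spin9 & 2\R^{16} & \text{any orbit}\\
\hline
\SO{2n-1},\ n\geq4 & \g\oplus\R^{2n-1} & \SO{2n}/\U n\\
\G & \g\oplus\R^7 & Q^5\\
\SP n,\ n\geq2 & \g\oplus\Her_n & \C P^{2n-1}\\
\SP n,\ n\geq2 & k\g\text{ or }k\g\oplus\Her_n,\ k=2,3 & \R P^{4n-1}\\
\hline
\end{array}\]}
\end{thm}

\begin{cor}\label{cor}
Let $V$ be as in Theorem~\ref{thm:main}. If one substantial principal orbit is taut, then all orbits are taut.
\end{cor}

An orbit is \emph{substantial} if it spans $V$. Every orbit is substantial in its span, so the theorem describes all taut orbits in $V$. Two orbits are \emph{equivalent} if an equivariant linear isomorphism maps one onto the other. A product $Gv'\times Gv''$ is a single orbit exactly when $G=G_{v'}G_{v''}$, and such factorizations were classified by Onishchik~\cite{On}.

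In the table, $St_k$ is a Stiefel manifold, $\g$ is the adjoint representation, and $\Her_n$ is the space of traceless quaternionic Hermitian $n\times n$ matrices. The first two orbits in the lower part are adjoint orbits of larger groups: the complex structures in $\mathfrak{so}(2n)=\mathfrak{so}(2n-1)\oplus\R^{2n-1}$, and the quadric $Q^5$ of oriented $2$-planes in $\mathfrak{so}(7)=\g_2\oplus\R^7$. The remaining ones are obtained from the Veronese embedding of $\R P^{4n-1}$,
\begin{equation}\label{ver}
x\mapsto(xix^*,\,xjx^*,\,xkx^*,\,xx^*-\tfrac1nI),\qquad x\in\Q^n,\ |x|=1,
\end{equation}
by keeping some of the components.

Tautness was introduced by Carter and West~\cite{CW}. We use $\Z_2$ coefficients throughout. A compact connected submanifold of a round sphere is \emph{taut} if each height function $h_\xi=\ip\cdot\xi$ that is a Morse function is perfect. A representation is \emph{taut} if all its orbits are. By Bott and Samelson~\cite{BS}, isotropy representations of symmetric spaces are taut. Gorodski and Thorbergsson~\cite{GT} found all taut irreducible representations. The taut reducible representations of simple groups~\cite{Go} are those in the upper part of our table (with $k$ unbounded for $\SO n$ and $\SP n$), together with
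\begin{equation}\label{mixed}
\begin{gathered}
(\Spin6,\ \R^6\oplus\C^4),\qquad(\Spin7,\ k\R^7\oplus\R^8),\ k\leq2,\\
(\Spin8,\ k\R^8_0\oplus\R^8_+),\ k\leq3.
\end{gathered}
\end{equation}

These results were first steps towards a classification of extrinsically homogeneous taut submanifolds; see the surveys~\cite{Go2,Ce}. To discard a representation in~\cite{Go}, it suffices to find one orbit that is not taut, which leaves the other orbits undecided. The summands of a taut representation are taut, so Theorem~\ref{thm:main} covers every sum that is a candidate in~\cite{Go}, and Corollary~\ref{cor} reaches the conclusion of~\cite{Go} from a single orbit. The lower part of the table shows that the word ``principal'' is needed there.

The new content of Theorem~\ref{thm:main} is that the list is complete. The main tools are Propositions~\ref{prop:split} and~\ref{prop:thin}, which restrict the way a taut orbit can fiber over another one. We do not classify the taut orbits of irreducible representations that are not taut, and the hypothesis on the summands is not automatic. For instance, $\Spin9$ is transitive on the Veronese embedding of $\R P^{15}$ in $\R^9\oplus\Lambda^4\R^9$.

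\section{Preliminary material}

We take $G$ simply connected, with maximal torus $T$. By~\cite{GT}, a taut irreducible representation of a simple group has the same orbits as the isotropy representation of a symmetric space. By~\cite{EH}, it is one of the following, up to automorphisms.
{\small
\[ \begin{array}{|l|c|}
\hline
\text{representation}&\text{multiplicities}\\
\hline
(\Spin n,\R^n),\ (\SU n,\C^n),\ (\SP n,\Q^n),&\dim V-1\\
(\G,\R^7),\ (\Spin7,\R^8),\ (\Spin9,\R^{16})&\\
\hline
(\Spin n,S^2_0\R^n),\ (\SP4,\R^{42}),\ (\SU8,\R^{70}),\ (\Spin{16},\R^{128})&1\\
\hline
(G,\g)&2\\
(\SP n,\Her_n),\ n\geq3&4\\
(\F,\R^{26})&8\\
(\SU n,\Lambda^2\C^n),\ n\geq5\text{ odd}&4,\,5\\
(\Spin{10},\C^{16})&6,\,9\\
\hline
\end{array}\]}

The last column has the following meaning. Choose a Cartan subspace $\mathfrak a$ through $v$, and write $V=\mathfrak a\oplus\bigoplus V_\alpha$, where the root spaces of proportional restricted roots are put together. The multiplicities are the numbers $\dim V_\alpha$. The tangent space of $Gv$ at $v$ is the sum of the $V_\alpha$ with $\alpha(v)\neq0$. Each of these is the tangent space of a round sphere $S_\alpha\subset Gv$, which is the critical manifold through $v$ of $h_\xi$ for generic $\xi\in\ker\alpha$. We call the $S_\alpha$ \emph{root spheres}.

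We use Ozawa's theorem~\cite{Oz} constantly: \emph{every height function on a taut submanifold of a sphere is a perfect Morse--Bott function, and its critical manifolds are taut}. In particular its set of maxima, called a \emph{top set}, is connected and injects in homology.

For the rest of this section, $M=G(v_1,w)\subset V_1\oplus W$ is a taut orbit. We put
\[ M_1=Gv_1,\qquad H=G_{v_1},\qquad F=Hw. \]
We call $v_1$ the \emph{base} and $F$ the \emph{fiber}. Let $c$ be the barycenter of $F$ and $D$ the span of $F-c$. Then $D$ is $H$-invariant and orthogonal to all $H$-fixed vectors. The first lemma is the result on taut sums of~\cite{GT}, stated for one orbit.

\begin{lem}\label{lem:fib}
$F$ and $M_1$ are taut, $F$ injects in the homology of $M$, and the Poincar\'e polynomial of $M$ is the product of those of $M_1$ and $F$.
\end{lem}

\begin{proof}
The fiber is the top set of $h_{v_1}$. So it is taut and injects in homology, and the Leray--Hirsch theorem applies. A Morse height function on $M_1$ with $k$ critical points lifts to a height function on $M$ with $k$ critical fibers. The lift is perfect, so $k$ is the sum of the Betti numbers of $M_1$.
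\end{proof}

In particular, equivariant linear images of taut orbits are taut.

\begin{lem}\label{lem:euler}
Let $L\subset H$ be a closed subgroup and $U\subset W$ an $L$-invariant subspace. If the projection of $F$ to $U$ does not contain $0$, then the mod $2$ Euler class of $G\times_LU\to G/L$ vanishes.
\end{lem}

\begin{proof}
The inclusion $F\to M$ factors through $G\times_LF$. By Leray--Hirsch, $G\times_LF\to G/L$ is therefore injective in cohomology. The pullback of the bundle to $G\times_LF$ has a nowhere zero section.
\end{proof}

\begin{exs}\label{exs}
The following bundles have nonzero mod $2$ Euler class, and so does any bundle that pulls back to one of them.

(i) The plane bundle over $G/T$ of a weight that is odd on some coroot. This covers all roots except the long roots of $\SP n$, and the nonzero weights of $\R^n$ and $\Lambda^2\C^n$ for $n\geq5$.

(ii) The tautological bundles of hyperplanes over $\C P^k$ and $\Q P^k$, the pullback of the latter to $\C P^{2k+1}$, and the half-spin bundles over $S^8$.

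(iii) The tautological bundle $E$ over $\SP k/\U k$, and $\Lambda^2E$ if $k\geq2$. Here the cohomology is the exterior algebra on $c_1,\ldots,c_k$. The Euler class of $\Lambda^2E$ is the Schur polynomial $s_{(k-1,\ldots,1)}$, in which $c_1\cdots c_{k-1}$ has coefficient $1$.

(iv) Over the Grassmannian of $k$-planes $E\subset\C^n$, with $n$ odd and $k<n/2$: the bundle $\Lambda^2E$ if $k\geq2$, and $E\otimes E^\perp$ if $k=1$. The first Euler class is a Schubert class, and the second is $n\,c_1^{n-1}$.
\end{exs}

The next lemma combines Kuiper's observation on the second fundamental form~\cite{Ku} with the passage to fixed point sets used in~\cite{GT,Go}.

\begin{lem}\label{lem:skew}
Let $M'$ be a taut orbit, or be obtained from one by passing repeatedly to a component of the fixed point set of a compact group of linear isometries. Suppose that $M'=Kv$ for a connected group $K$ of linear isometries. If $I$ is a skew-symmetric map commuting with $K$ and $Iv\perp\mathfrak kv$, then $Iv\perp M'$. In particular:
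\begin{enumerate}
\item[(a)] if $v$ has components $(u_1,u_2)$ in a submodule $U\oplus U$ which is spanned by $K(u_1,u_2)$, then $u_2\not\perp\mathfrak ku_1$;
\item[(b)] $M'$ is not a torus $\{z\in\C^r:|z_j|=\rho_j>0,\ z_1\cdots z_r=\mathrm{const}\}$ with $r\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}
An invariant Morse--Bott function restricts to a Morse--Bott function on the fixed point set. So all height functions on $M'$ are Morse--Bott. The function $h_{Iv}$ is critical at $v$, with Hessian $\ip{X^2v}{Iv}=-\ip{Xv}{IXv}=0$. It is therefore constant, equal to $\ip v{Iv}=0$. For~(a) take $I(x,y)=(y,-x)$ on $U\oplus U$ and $I=0$ on the complement. For~(b) take $I=\mathrm{diag}(i/\rho_j^2)$.
\end{proof}

In the next two propositions, $V_1$ is one of the irreducible representations listed above, and $W$ is arbitrary. If $S$ is a root sphere through $v_1$, its preimage $N\subset M$ is a critical manifold of a height function, so $N$ is taut.

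\begin{prop}\label{prop:split}
Suppose that the multiplicities of $V_1$ are at most $m$, and that $H_i(F)=0$ for $0<i<m$. Then $F-c$ and $D$ are $G$-invariant, and
\[ M=G(v_1,c)\times(F-c). \]
In particular, if $W$ is irreducible, then $H$ fixes $w$ or $M=M_1\times Gw$.
\end{prop}

\begin{proof}
We may assume $\dim F>0$. Let $S$ be a root sphere of dimension $d\leq m$. For $z\in S$, let $F_z\subset W$ be the fiber over $z$. It suffices to show that $F_z$ is a translate of $F$ for $z$ near $v_1$. Indeed, the root spheres span $T_{v_1}M_1$, so $G$ then preserves $F-c$, and $Gc\perp D$. Consider the support functions
\[ f_\zeta(z)=\max_{y\in F_z}\ip y\zeta,\qquad\zeta\in W. \]

\emph{Step 1: $f_\zeta$ is an affine function on $S$.}
A top set of $F$ of positive dimension has dimension at least $m$, since it injects in homology. The normal vectors of $F$ with singular shape operator form a semialgebraic set of dimension at most $\dim W-1$. Hence the vectors $\zeta$ whose top set is not a point form a set of codimension at least $m+1>d$ in $W$. So for almost every $\zeta$, the function $h_\zeta$ has a unique, nondegenerate maximum on every $F_z$. By continuity we need only consider such $\zeta$. Then $f=f_\zeta$ is smooth and semialgebraic. Moreover $f+\ell$ is Morse--Bott for every linear function $\ell$, because $\ell+h_\zeta$ is Morse--Bott on $N$.

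For each $z$, the $\ell\in\R^{d+1}$ that make $z$ critical form a line. Along this line the Hessian of $f+\ell$ at $z$ changes by arbitrary multiples of the identity. Thus the pairs $(z,\ell)$ with $z$ a degenerate critical point form a set of dimension $d$. Degenerate critical points are not isolated, so the $\ell$ for which $f+\ell$ is not Morse have codimension at least two. Their complement is connected. Hence all Morse functions $f+\ell$ have the same number of critical points, and large $\ell$ shows that this number is two.

If the Hessian of $f$ at $z$ were not scalar, some $f+\ell$ would have a nondegenerate saddle at $z$, and a nearby Morse function would have a third critical point. So we can choose $\ell$ such that $z$ is critical with zero Hessian. Then the Morse--Bott function $f+\ell$ is constant.

\emph{Step 2: nearby fibers have the same normal spaces.}
Let $z(t)$ be a great circle of $S$ with period $2\pi$ and $z(0)=v_1$, and put $F_t=F_{z(t)}$. Fix $y\in F$, and let $A_\zeta$, for $\zeta\in\nu_yF$, be the shape operators of $F$ at $y$. Note that $A_y=-\mathrm{id}$. If $A_\zeta$ is invertible, then $y$ continues to an analytic curve $y(t,\zeta)$ of critical points of $h_\zeta|F_t$. For $\zeta$ near $y$ this point is the maximum, so it is the gradient of $f_\zeta(z(t))$ with respect to $\zeta$. By Step~1 it has the form
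\begin{equation}\label{trig}
y(t,\zeta)=y+\sin t\;y'(\zeta)+(1-\cos t)\,y''(\zeta).
\end{equation}

Now fix $\zeta\in\nu_yF$. By implicit differentiation, the Taylor coefficients of $t\mapsto y(t,\zeta+sy)$ are rational functions of $s$ whose poles are eigenvalues of $A_\zeta$, hence real. Formula~\eqref{trig} holds for large $s$, and therefore for all $s$ other than these eigenvalues. The curve lies in the sphere of radius $|w|$, so $y'(\zeta+sy)$ and $y''(\zeta+sy)$ are bounded for $s\in\R$. Hence they are constant, and letting $s\to\infty$ gives $y(t,\zeta)=y(t,y)$. Thus $\varphi_t(y)=y(t,y)$ defines a map $F\to F_t$, and the normal space of $F_t$ at $\varphi_t(y)$ is $\nu_yF$.

\emph{Step 3: $\varphi_t$ is a translation.}
Let $P_t=d\varphi_t(y)$, an endomorphism of $T_yF$. Differentiating a normal field shows that the shape operators of $F_t$ at $\varphi_t(y)$ are the $A_\zeta P_t^{-1}$. Taking $\zeta=\varphi_t(y)$ gives $P_t=-A_{\varphi_t(y)}$. So $P_t$ is symmetric, it commutes with all $A_\zeta$, and the $P_t$ have a common orthonormal eigenbasis. By~\eqref{trig}, their eigenvalues $p_j(t)$ are real trigonometric polynomials with $p_j(0)=1$.

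The squared norm of the second fundamental form of $F_t$ at $\varphi_t(y)$ is therefore $\sum r_j\,p_j(t)^{-2}$, with constants $r_j>0$. It does not depend on $t$, because the $F_t$ are congruent and homogeneous. Continue this identity analytically and let $t\to i\infty$. The terms with nonconstant $p_j$ tend to zero, so there are no such terms. Hence $P_t=\mathrm{id}$ for every $y$.
\end{proof}

Let $S$ be a root sphere through $v_1$, and let $\eta\in W$ be orthogonal to $D$. Define $\Pi:F\to T_{v_1}S$ by
\[ \ip{\Pi(y)}{Yv_1}=\ip{Yy}\eta\qquad\text{for }Y\in\g\text{ with }Yv_1\in T_{v_1}S. \]
This is well defined, since $\mathfrak hy\subset D$, and it is the restriction of a linear map. If $W=V_1$ and $\eta=v_1$, then $-\Pi$ is the orthogonal projection to $T_{v_1}S$.

\begin{prop}\label{prop:thin}
$\Pi(F)$ is a point or has empty interior in its affine hull. In particular, suppose that $\Pi(F)$ lies in a subspace and is invariant under a group that is transitive on the spheres of that subspace. Then $|\Pi|$ is constant on $F$.
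\end{prop}

\begin{proof}
We first show that every Morse function on $F$ of the form $\phi=\frac12|\Pi|^2+h_\zeta$ is perfect. Up to a constant, $h=-\frac12|z-v_1|^2$ is a height function on $N$, and its top set is the fiber. Parametrize a neighborhood of the fiber by $(s,y)\mapsto g(s)(v_1,y)$, where $s\in T_{v_1}S$, $g(0)=1$ and $g(s)v_1=v_1+s+O(|s|^2)$. With $s=t\sigma$ we get
\[ h+th_\eta+t^2h_\zeta=\mathrm{const}+t^2\bigl(-\tfrac12|\sigma|^2+\ip{\Pi(y)}\sigma+\ip y\zeta+O(t)\bigr). \]
The derivative in $s$ vanishes only at $\sigma=\Pi(y)+O(t)$. So, for small $t\neq0$, the critical points of this height function near the fiber are nondegenerate and correspond bijectively to those of $\phi$. They are all the critical points in a superlevel set which is a disc bundle over $F$. As $N$ is taut, their number is the sum of the Betti numbers of $F$. This proves the claim.

Suppose now that $\Pi(F)$ has interior points in an affine hull of positive dimension. By Sard's theorem, some small disc in $F$ is mapped diffeomorphically onto a ball in that hull, with center $b$ say. The boundary of the disc is null-homologous in $F$ but not in $F\setminus\Pi^{-1}(b)$. Up to a constant, $\frac12|\Pi-b|^2$ can be approximated by Morse functions $\phi$ as above. A superlevel set of such a $\phi$ contains the boundary of the disc and misses $\Pi^{-1}(b)$. It does not inject in homology, which is a contradiction.
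\end{proof}

\section{The classification}

The orbits in the upper part of the table in Theorem~\ref{thm:main} are taut by~\cite{Go}. Those in the lower part are taut by~\cite{BS} and Lemma~\ref{lem:fib}. Products of taut submanifolds are taut. It remains to prove the converse, so let $M$ be a substantial taut orbit.

Call a representation \emph{excluded} if it has no substantial taut orbit. By Lemma~\ref{lem:fib}, a sum containing an excluded representation is excluded. An orbit is substantial exactly when, for each irreducible type, its components of that type are linearly independent over the commuting field $\R$, $\C$ or $\Q$. Up to equivalence, we may replace these components by any other basis of their span, for instance an orthonormal one.

We first prove three lemmas, and then go through the groups. When the isotropy group of the base is a simple group that has already been treated, we apply the result to the fiber.

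\begin{lem}\label{lem:one}
If a summand $V_1$ has multiplicities $1$, then $M$ is the product of $M_1$ and an orbit in the sum of the other summands.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:split} we only need $c=0$. Otherwise $H$ fixes a nonzero component $v_2$ in some irreducible summand $V_2$. If $V_2\cong V_1$, then $v_2\in\mathfrak a$, against Lemma~\ref{lem:skew}(a). So let $V_2\not\cong V_1$. The group $H$ contains the pointwise stabilizer $L$ of $\mathfrak a$.

For $V_1=S^2_0\R^n$, the group $L$ is the preimage of the diagonal subgroup of $\SO n$. It has no fixed vector in a spin representation or in $\Lambda^k\R^n$ for $0<k<n$. This covers every $V_2$, including the images $\Lambda^4_\pm\R^8$ of $S_0^2\R^8$ under triality.

In the other three cases, $L$ contains the kernel of $V_1$. This kernel has no fixed vector in $\Q^4$, $\C^8$, $\R^{16}$ or the other half-spin representation of $\Spin{16}$. Next, $G$ covers a maximal compact subgroup of the split group $\mathbf E_6$, $\mathbf E_7$ or $\mathbf E_8$. For each root $\beta$ of that group, $L$ has an element acting on vectors of weight $\mu$ by $(-1)^{\ip\mu{\beta^\vee}}$. Hence $L$ has no fixed vector in $\g$, nor in $\Her_4$, which is the restriction of the $27$-dimensional representation of $\mathbf E_6$. The last possibility, $\R^{128}\oplus S^2_0\R^{16}$, is covered by the previous paragraph with the summands interchanged.
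\end{proof}

From now on we assume that no summand has multiplicities $1$.

\begin{lem}\label{lem:two}
The representations $2\g$ for $G\neq\SP n$, $2\Her_n$ for $n\geq3$, and $2\R^{26}$ are excluded. For $(\SP n,2\g)$ with base $v_1\in\mathfrak t$, the fiber is orthogonal to the root plane $\g_\alpha$ of every short root with $\alpha(v_1)\neq0$.
\end{lem}

\begin{proof}
Let $\alpha(v_1)\neq0$. The pointwise stabilizer $L$ of $\mathfrak a$ is transitive on the spheres of $V_\alpha$. By Proposition~\ref{prop:thin} with $\eta=v_1$, the projection of $F$ to $V_\alpha$ has constant norm. Except for the long roots of $\SP n$, the Euler class of $G\times_LV_\alpha$ is nonzero. For $\g$ this is Example~\ref{exs}(i). For $\Her_n$ and $\R^{26}$, restrict to the sphere $S^4$ or $S^8$ of an adjacent root and use Example~\ref{exs}(ii). So the projection is zero by Lemma~\ref{lem:euler}. If this holds for all such $\alpha$, then $v_2\perp\g v_1$, against Lemma~\ref{lem:skew}(a).
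\end{proof}

\begin{lem}\label{lem:three}
The following are excluded:
\[ \begin{array}{ll}
(\Spin8,\ \R^8_0\oplus\R^8_+\oplus\R^8_-),&(\Spin7,\ \R^7\oplus2\R^8),\\
(\Spin6,\ \R^6\oplus2\C^4),&(\G,\ 3\R^7).
\end{array}\]
\end{lem}

\begin{proof}
Write the Cayley algebra as $\Ca=C_0\oplus C_1\oplus C_2\oplus C_3$, where
\[ C_0=\langle1,i\rangle,\quad C_1=\langle j,k\rangle,\quad C_2=\langle e,ie\rangle,\quad C_3=\langle je,ke\rangle. \]
In each case $G$ acts on triples $(u,x,y)$ of Cayley numbers and preserves $\ip{ux}y$. Here $\R^7=1^\perp$, $\R^6=\{1,e\}^\perp$, and the complex structure of $\C^4$ is left multiplication by $e$. A substantial orbit is equivalent to a level set $\ip{ux}y=t$ in
\[ (S^7)^3,\qquad S^6\times St_2(\R^8),\qquad S^5\times St_2(\C^4),\qquad St_3(\R^7), \]
respectively. In the third case there is the further equation $\ip{ux}{ey}=0$, which is arranged by changing the phase of $y$.

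For signs with $\epsilon_1\epsilon_2\epsilon_3=1$, let $\gamma$ be the automorphism of $\Ca$ equal to $1$ on $C_0$ and to $\epsilon_a$ on $C_a$. The maps $(u,x,y)\mapsto(\epsilon_1\gamma u,\epsilon_2\gamma x,\epsilon_3\gamma y)$ preserve the orbit, and their common fixed space is $C_1\times C_2\times C_3$. On this space all the orthogonality conditions hold automatically, and $\ip{ux}y=\mathrm{Re}(z_1z_2z_3)$ in suitable complex coordinates. This contradicts Lemma~\ref{lem:skew}(b).
\end{proof}

\subsection{The case $G=\SO n$, $n\geq5$}\label{sec:so}

Here the summands are $\R^n$ and $\g$; spin summands are treated later. Sums of copies of $\R^n$ give Stiefel manifolds. By Lemma~\ref{lem:two}, $\g$ occurs at most once unless $n=5$, and that exception belongs to Section~\ref{sec:sp}.

\begin{prop}\label{prop:so}
Let $M$ be a substantial taut orbit in $\g\oplus k\R^n$, $k\geq1$. Then $k=1$. If $n=2p$, then $M$ is the product $\SO{2p}/\U p\times S^{2p-1}$. If $n=2p-1$, then $M$ is equivalent to $\SO{2p}/\U p\subset\mathfrak{so}(2p)$.
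\end{prop}

\begin{proof}
First let $M=G(A,u)$, with base $A$. The fiber is a product of spheres in the eigenspaces of $A^2$. None of them is a circle, by Lemma~\ref{lem:euler} and Example~\ref{exs}(i). So Proposition~\ref{prop:split} applies. If $M$ is a product, then $H$ is transitive on $S^{n-1}$, so $n=2p$ and $H=\U p$. Otherwise $H$ fixes $u$, so $n$ is odd and $\ker A=\R u$.

In the latter case take the base $u$ and $\eta=e\wedge u$, where $e\perp u$. The fiber is $\SO{n-1}A$, and $\Pi(y)$ is a fixed nonzero multiple of $ye\in\{e,u\}^\perp$. By Proposition~\ref{prop:thin}, $|ye|$ is constant. Hence $A^2$ is scalar on $u^\perp$, which gives the stated orbit.

For odd $n$ we have $k=1$, since $\ker A$ is a line. Let $n=2p$ and $k=2$. The fiber $\U p(u_1,u_2)$ over $A$ is $S^{2p-1}$ or $St_2(\C^p)$, so its first Betti number $b_1$ vanishes. By Proposition~\ref{prop:split} it equals $G(u_1,u_2)$. But $\ip{Au_1}{u_2}$ is constant on the fiber and not on this orbit.
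\end{proof}

\subsection{The case $G=\SP n$, $n\geq1$}\label{sec:sp}

The summands are $\Q^n$, $\g$ and $\Her_n$, where $\Her_2=\R^5$. The sums $\Her_n\oplus\Q^n$ and $\g\oplus\Q^n$ are excluded by Lemma~\ref{lem:euler}. Indeed, take the base in the first summand. Then $\Q^n$ splits into standard representations of factors $\SP k$ or $\U k$ of $H$, and all of them have nonzero Euler class by Examples~\ref{exs}(ii) and~(iii).

Sums of copies of $\Q^n$, of $\g$ for $n=1$, or of $\Her_2$ give Stiefel manifolds. In view of Lemma~\ref{lem:two}, the next proposition finishes this case.

\begin{prop}\label{prop:sp}
Let $n\geq2$, and let $G(A,B)$ be a substantial taut orbit with $A\in\g$ and $B$ in $\Her_n$ or $\g$. Then $A=xqx^*$ for a unit vector $x$ and some $q\in\mathrm{Im}\,\Q$. Moreover $B$ is a multiple of $xx^*-\frac1nI$, or is of the form $xq'x^*$, respectively.
\end{prop}

Thus $A$ determines the line $x\Q$, and an orbit with any number of such summands is equivalent to one obtained from~\eqref{ver}.

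\begin{proof}
Take the base $A=\mathrm{diag}(ia_1,\ldots,ia_n)$ with $a_j\geq0$, and group the indices into blocks of equal $a_j$.

\emph{Let $B\in\Her_n$.} For $n=2$ use Proposition~\ref{prop:so}, so let $n\geq3$. Let $\eta$ be the traceless part of the projection onto a block. Let $\alpha=\theta_j\pm\theta_l$ be a root with $j$ in that block and $l$ outside it. For the sphere $S_\alpha$, the map $\Pi$ is, up to a similarity, the projection to the plane of weight $\alpha$ in $\Her_n$. It has constant norm by Proposition~\ref{prop:thin}, so it vanishes by Lemma~\ref{lem:euler}. Hence $B$ is block diagonal. A block of size $k$ with $a_j\neq0$ is the sum of the complex Hermitian matrices and $\Lambda^2\C^k$. By Example~\ref{exs}(iii), $B$ has no component in $\Lambda^2\C^k$. After conjugating by $H$, we may therefore assume $B=\mathrm{diag}(b_1,\ldots,b_n)$ with real entries.

Now $T$ fixes $(A,B)$. For any three indices $j,l,r$, the orbit of the corresponding $\U3$ is a component of the fixed point set of a subtorus. We may also change the signs of the entries of $A$. By Lemma~\ref{lem:skew}(a) with $U=\mathfrak{su}(3)$, the vectors
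\[ (\pm a_j,\pm a_l,\pm a_r),\qquad(b_j,b_l,b_r),\qquad(1,1,1) \]
are linearly dependent for all choices of signs. Say $a_1\neq0$, and choose $l$ with $b_l\neq b_1$. For the triple $(1,l,r)$, the plane spanned by the last two vectors contains $(a_1,0,0)$, $(0,a_l,0)$ and $(0,0,a_r)$. Hence $b_r=b_l$ and $a_l=a_r=0$. This holds for every $r\neq1,l$, as required.

\emph{Let $B\in\g$.} Every $H$-irreducible summand of $\mathfrak h^\perp$ contains a short root plane, except the planes $\g_{2\theta_j}$ where $a_j\neq0$ forms a block by itself. By Lemma~\ref{lem:two}, $B$ lies in the sum of $\mathfrak h$ and these planes. After conjugating by $H$, both $A$ and $B$ are diagonal, with entries $A_j,B_j\in\mathrm{Im}\,\Q$. They do not commute, by Lemma~\ref{lem:skew}(a). So we may assume that $A_1$ and $B_1$ are independent. We must show that all other entries vanish.

Suppose $(A_2,B_2)\neq0$. If $A_2$ and $B_2$ are dependent, change the basis $A,B$ so that $A_2=0$, and bring $A$ back to the above form using $\SP1^n$. Then $H$ contains the second factor $\SP1$. In either case $F$ contains a point $y$ with nonzero components in both $\g_{2\theta_1}$ and $\g_{2\theta_2}$. By the previous paragraph, $a_1\neq0$ forms a block by itself. Hence any nonzero $\eta\in\g_{\theta_1+\theta_2}$ is orthogonal to $F$. For the sphere $S_{\theta_1-\theta_2}$, the vector $\Pi(y)$ is the sum of the images of those two components under similarities. Thus $\Pi(Ty)$ is a sum of two circles in a plane. It has interior points, against Proposition~\ref{prop:thin}.
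\end{proof}

\subsection{The case $G=\SU n$, $n=3$ or $n\geq5$}\label{sec:su}

The sums $k\C^n$ with $k<n$ give Stiefel manifolds. The sum $n\C^n$ is excluded by Lemma~\ref{lem:skew}, with $v$ an orthonormal basis and $I$ multiplication by $i$. The sum $\g\oplus\C^n$ is excluded by Lemma~\ref{lem:euler} and Example~\ref{exs}(ii). These statements also hold for $n=4$. It remains to treat $\Lambda=\Lambda^2\C^n$ for $n=2p+1\geq5$.

\begin{prop}\label{prop:su}
$\g\oplus\Lambda$, $\Lambda\oplus\C^n$ and $2\Lambda$ are excluded.
\end{prop}

\begin{proof}
\emph{The sum $\g\oplus\Lambda$.} Take the base in $\mathfrak t$. Then $D\neq0$ is a sum of weight lines. Suppose that the line of weight $\mu$ is orthogonal to $D$, and that $\mu+\alpha$ is a weight for some root $\alpha$. We claim that the line of weight $\mu+\alpha$ is also orthogonal to $D$. This is clear if $\alpha$ is a root of $H$. Otherwise take $S_\alpha$ and $\eta$ of weight $\mu$. Then $\Pi$ is, up to a similarity, the projection to the line of weight $\mu+\alpha$. It vanishes by Proposition~\ref{prop:thin} and Lemma~\ref{lem:euler}, which proves the claim. It follows that $D=\Lambda$. But $H\subset\mathbf S(\U k\times\U{n-k})$ for some $k<n/2$, and the projection of $G/H$ to the Grassmannian is injective in cohomology. So Example~\ref{exs}(iv) contradicts Lemma~\ref{lem:euler}.

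For the other two sums take the base $v_1=\sum a_je_{2j-1}\wedge e_{2j}$, with kernel $Z$. Then $H=\SP{p_1}\times\cdots\times\SP{p_r}\times\SU Z$. If $H$ has at least two simple factors, each $\Q^{p_j}$ has nonzero Euler class by Example~\ref{exs}(ii).

\emph{The sum $\Lambda\oplus\C^n$.} By the last remark, $F$ is a point or a sphere of dimension at least $5$, and $D\neq\C^n$. By Proposition~\ref{prop:split}, $F$ is a point. So $Z$ is the line spanned by the second component. The component through this point of the fixed point set of $\SU2^p$ is a torus in $\C^{p+1}$, which is forbidden by Lemma~\ref{lem:skew}(b).

\emph{The sum $2\Lambda$.} Let $P$ be the complex span of the two components. We claim that for every nonzero $v_1\in P$, with kernel $Z$,
\begin{equation}\label{blocks}
P\subset\Lambda^2Z^\perp\oplus\Lambda^2Z.
\end{equation}
Suppose that $v_2\in P$ has a nonzero component in $Z^\perp\otimes Z$.

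If $\dim Z=1$, then $H=\SP p$ by the remark above. Under this group, $\Lambda=\C\oplus2\Her_p\oplus\Q^p$. Since $\Her_p\oplus\Q^p$ is excluded, $F=S^{4p-1}$. This contradicts Proposition~\ref{prop:split}.

Let $\dim Z\geq3$. We may assume that $a_1\neq0$, that $e_n\in Z$, and that $v_2$ has a nonzero component in $\langle e_1,e_2\rangle\otimes Z$. There is a root sphere with tangent space $\R\,ie_1\wedge e_2\oplus\langle e_1,e_2\rangle\wedge e_n=\R\oplus\C^2$. For $y\in F$ near $v_2$, the orbit of $y$ under $\SU2\times\SU Z$ projects onto a set $\{\tau(y)\}\times B_y$ in this space. Here $B_y\subset\C^2$ is a ball whose radius is bounded away from $0$. The analytic function $\tau$ is either constant on $F$ or nonconstant near $v_2$. In both cases the projection of $F$ has interior points in its affine hull, against Proposition~\ref{prop:thin}. This proves~\eqref{blocks}.

Choose a finest orthogonal decomposition $\C^n=\bigoplus E_l$ with $P\subset\bigoplus\Lambda^2E_l$. By~\eqref{blocks}, each element of $P$ is zero or nondegenerate on each $E_l$. A complex pencil of skew forms has a degenerate member, so the image of $P$ in $\Lambda^2E_l$ has dimension at most one. Hence $\dim E_l\leq2$. We can thus choose a basis $v_1,v_2$ of $P$ consisting of combinations of the $e_{2j-1}\wedge e_{2j}$, whose parts on $\C^5=\langle e_1,\ldots,e_4,e_n\rangle$ are $e_1\wedge e_2$ and $e_3\wedge e_4$. Now Lemma~\ref{lem:skew}(a), applied to the fixed point set of $\SU2^{p-2}$ with $U=\Lambda^2\C^5$, gives a contradiction.
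\end{proof}

\subsection{The case $G=\G$}\label{sec:g2}

By Lemmas~\ref{lem:two} and~\ref{lem:three}, only $\g\oplus k\R^7$ needs discussion. Let $M=G(A,u)$. The fiber over $u$ is a taut $\SU3$-orbit in $\g=\mathfrak{su}(3)\oplus\C^3$, so it lies in one of the two summands. Hence $b_1(M)=0$, and $M$ is not a product, because $GA$ spans $\g$. By Lemma~\ref{lem:fib} and Proposition~\ref{prop:split}, $G_A$ fixes $u$. So we may write $A=i\,\mathrm{diag}(a_1,a_2,a_3)\in\mathfrak{su}(3)$.

Take the base $u$ and $\eta=e_1\in\C^3\subset\g$. Up to a similarity, $\Pi(y)=ye_1\in i\R\oplus\C^2$. The image is $\SU2$-invariant. Its invariants $(-iy_{11},|ye_1|^2)$ fill the convex hull of the three points $(a_j,a_j^2)$. By Proposition~\ref{prop:thin}, two of the $a_j$ coincide. So $G_A=\U2\subset\SU3$, and $M$ is equivalent to $Q^5$. This group fixes only a line in $\R^7$, so $\g\oplus2\R^7$ is excluded.

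\subsection{The case $G=\Spin n$, $n\geq6$}

By Section~\ref{sec:so} we may assume that a spin summand is present. Then $n\leq10$.

\subsubsection{$G=\Spin6$}
By Section~\ref{sec:su} and Lemma~\ref{lem:three}, the sums $4\C^4$, $\g\oplus\C^4$ and $\R^6\oplus2\C^4$ are excluded. So is $2\R^6\oplus\C^4$, since the fiber over the first vector would be a substantial taut $\SP2$-orbit in $\Her_2\oplus\Q^2$. There remain Stiefel manifolds and the products $S^5\times S^7$.

\subsubsection{$G=\Spin7$}
Lemma~\ref{lem:three} excludes $\R^7\oplus2\R^8$. It also excludes $4\R^8$ and $3\R^7\oplus\R^8$, since the fiber over a spinor would be a substantial taut $\G$-orbit in $3\R^7$. Without an adjoint summand there remain $St_k(\R^8)$ for $k\leq3$, and the products $St_k(\R^7)\times S^7$ for $k\leq2$.

Let $M=G(A,x)\subset\g\oplus\R^8$. The fiber over $x$ is a taut $\G$-orbit in $\g=\g_2\oplus\R^7$, so $b_1(M)=0$ by Section~\ref{sec:g2}. As $T$ fixes no spinor, Proposition~\ref{prop:split} shows that $M$ is a product. The fiber over $x$ then spans $\g$, and $M=Q^5\times S^7$. Comparison with Proposition~\ref{prop:so} shows that $\g\oplus\R^7\oplus\R^8$ is excluded.

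Finally consider $(A,x,y)\in\g\oplus2\R^8$ with $y\perp x$. Since $\g_2\oplus2\R^7$ is excluded, the fiber over $x$ shows that $y=\lambda Ax$. The fiber over $A$ is then a $7$-sphere spanning the graph of $\lambda A$. This graph is not $G$-invariant, against Proposition~\ref{prop:split}.

\subsubsection{$G=\Spin8$}
By triality, Section~\ref{sec:so} and Lemma~\ref{lem:three}, we may assume that the $8$-dimensional summands are $k\R^8_0\oplus l\R^8_+$ with $k\geq l\geq1$. Take the fiber over a vector in $\R^8_0$. The case of $\Spin7$ gives $l=1$ and $k\leq3$. If $\g$ were present, this fiber would span $\mathfrak{so}(7)\oplus\R^7$ in that summand, by Proposition~\ref{prop:so}. Together with $\R^8$ this is excluded. So $M=St_k(\R^8)\times S^7$.

\subsubsection{$G=\Spin9$}
The sum $\R^9\oplus\R^{16}$ is excluded by Lemma~\ref{lem:euler} and Example~\ref{exs}(ii). For $\g\oplus\R^{16}$, the fiber over the spinor is a taut $\Spin7$-orbit in $\g=\mathfrak{so}(7)\oplus\R^7\oplus\R^8$. By the case of $\Spin7$, it has $b_1=0$ and does not span $\g$. But then Proposition~\ref{prop:split} makes $M$ a product, so that this fiber does span $\g$. Hence $\g\oplus\R^{16}$ is excluded. The next proposition finishes this case.

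\begin{prop}
$3\R^{16}$ is excluded.
\end{prop}

\begin{proof}
Let $P$ be the span of the components, with an orthonormal basis $x,y,z$. Take the base $x$. Under $H=\Spin7$ we have $\R^{16}=\R x\oplus\R^7\oplus\R^8$, where $\R x\oplus\R^7$ is the Cayley line through $x$.

Suppose that for some $x\in P$ the $\R^8$-components of $y$ and $z$ are independent. Then $y,z\in\R^8$, because $\R^7\oplus2\R^8$ is excluded, and $F=St_2(\R^8)$. Take $\eta=(\eta_1,\eta_2)$ with $\eta_1,\eta_2\in\R^7$ orthonormal. Up to a similarity, $\Pi(y,z)=\eta_1y+\eta_2z\in\R^8$. Its image is invariant under $\Spin5$, which is transitive on $S^7$, and its norm is not constant. This contradicts Proposition~\ref{prop:thin}.

Otherwise every $x\in P$ lies in a $2$-plane of $P$ contained in a Cayley line. Any two of these planes meet, so $P$ lies in one Cayley line, and $F=St_2(\R^7)$. Take $\eta=(1,i)\in2\R^8$. Write $y=y_0i+y'$ and $z=z_0i+z'$ with $y',z'\in\{1,i\}^\perp=\C^3$. Up to a similarity,
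\[ \Pi(y,z)=y+zi=-z_0+y_0i+(y'+z'i). \]
The image is $\SU3$-invariant, and the values of $(y_0,z_0,|y'+z'i|)$ contain an open subset of $\R^3$. Again this contradicts Proposition~\ref{prop:thin}.
\end{proof}

\subsubsection{$G=\Spin{10}$}
The two half-spin representations are equivalent over $\R$. Write $\C^{16}=\Lambda^{\mathrm{even}}\C^5$ and $\omega=e_1\wedge e_2\wedge e_3\wedge e_4$. Every nonzero spinor is conjugate to $a\cdot1+b\,\omega$ with $a,b\in\R$. We call it \emph{pure} if $ab=0$, \emph{real} if $|a|=|b|$, and \emph{regular} otherwise. The isotropy groups are $\SU5$, $\Spin7$ and $\SU4$, respectively.

\begin{prop}
The sums $\g\oplus\C^{16}$, $2\R^{10}\oplus\C^{16}$ and $2\C^{16}$ are excluded. A substantial taut orbit in $\R^{10}\oplus\C^{16}$ is the product of $S^9$ and an orbit of pure spinors.
\end{prop}

\begin{proof}
\emph{The sum $\g\oplus\C^{16}$.} Under the three isotropy groups, $\g$ splits as
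\[ \begin{gathered}
\R\oplus\mathfrak{su}(5)\oplus\Lambda^2\C^5,\qquad\R\oplus\mathfrak{so}(7)\oplus\R^7\oplus2\R^8,\\
2\R\oplus\mathfrak{su}(4)\oplus2\R^6\oplus2\C^4.
\end{gathered}\]
By the earlier cases, the fiber over the spinor has $b_1=0$, so $b_1(M)=0$. By Proposition~\ref{prop:split} with base in $\g$, the orbit is a product. Then the isotropy group of the spinor is transitive on a nonzero adjoint orbit. This is impossible, as that group fixes a nonzero vector of $\g$.

\emph{Sums with $\R^{10}$.} The sum $2\R^{10}\oplus\C^{16}$ is excluded because $(\Spin9,\R^9\oplus\R^{16})$ is. Every orbit in $\C^{16}\oplus\R^{10}$ meets the fixed space of $\SU3$. As computed in~\cite{Go}, this space is $\Q^2\oplus\Q$, and in suitable coordinates the centralizer $\SP1\SP1\U1$ of $\SU3$ acts by
\[ (x,y,z)\mapsto(pxe^{i\theta},\,qye^{i\theta},\,pz\bar q). \]
If $x=0$ or $y=0$, the spinor is pure, and $M$ is a product since $\SU5$ is transitive on $S^9$. Otherwise, the component $M'$ of the fixed point set is defined by prescribing $|x|$, $|y|$, $|z|$ and requiring $\bar xzy$ to lie in a set $\{w_0+w_1e^{i\varphi}j:\varphi\in\R\}$, with $w_0\in\C$ and $w_1\in\R$. After multiplying $y$ on the right by a unit complex number, we may assume $w_0\in\R$. Then conjugation of $x,y,z$ by $j$ preserves $M'$. The components of its fixed point set are tori forbidden by Lemma~\ref{lem:skew}(b).

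\emph{The sum $2\C^{16}$.} Let $P$ be the complex span of the components $v_1,v_2$. Since $P\setminus0$ is connected, there are three possibilities.

Suppose that $P$ contains a regular spinor $v_1=a+b\omega$. The orbit of $v_1$ under $G_1=\SU5$ is a root sphere, and its preimage $\SU5(v_1,v_2)$ is taut. By Proposition~\ref{prop:su}, $v_2$ has no component in $\Lambda^2\C^5$. The same argument with $G_\omega$ shows that it has none in $\Lambda^3\C^4\wedge e_5$. So $P$ is spanned by $1$ and $\omega$, against Lemma~\ref{lem:skew}(a).

Suppose that $P\setminus0$ consists of pure spinors. We may take $v_1=1$ and $v_2=e_1\wedge e_2$. There is a root sphere whose tangent space is an $\SU4$-invariant real form of $\Lambda^2\C^4$. The points $e_1\wedge e_2$ and $e_1\wedge e_5$ of $F$ have projections of different norms to this space, against Proposition~\ref{prop:thin}.

Suppose that $P\setminus0$ consists of real spinors. Under $H=\Spin7$, the tangent space at $v_1$ of the cone of real spinors is $\C v_1\oplus\R^7\oplus(\C\otimes\R^8)$. It contains the complex space $P$, so we may take $v_2\in\C\otimes\R^8$. Since $v_2$ is a real spinor, we may even take $v_2\in\R^8$. Then $\G$ fixes $v=(v_1,v_2)$. The skew-symmetric maps $I$ commuting with $G$ form the algebra $\mathfrak u(2)$. The linear forms $Y\mapsto\ip{Iv}{Yv}$ are $\G$-invariant, and the centralizer of $\G$ in $\g$ has dimension $3$. So one of them vanishes with $I\neq0$, against Lemma~\ref{lem:skew}.
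\end{proof}

\subsection{The remaining exceptional groups}

By Lemma~\ref{lem:two}, only $(\F,\g\oplus\R^{26})$ is left. We show that it is excluded. Let $M=G(A,B)$, with base $B$. If $H=\Spin8$, then $A$ has no component in the three $8$-dimensional summands of $\g$, by Lemma~\ref{lem:euler} and Example~\ref{exs}(ii). If $H=\Spin9$, then $A$ lies in one summand of $\g=\mathfrak{so}(9)\oplus\R^{16}$, and $F=S^{15}$ is impossible by Proposition~\ref{prop:split}. In both cases $A\in\mathfrak h$, so we may assume that $T$ fixes $(A,B)$.

The short roots fall into three classes, each of which is an orthogonal basis of $\mathfrak t^*$ up to signs. The Weyl group acts on the zero weight space of $\R^{26}$ as the reflection group $S_3$, and the number $b_j=|B-s_\gamma B|$ depends only on the class $j$ of the short root $\gamma$. At least two of the $b_j$ are nonzero. Up to signs, any two short roots from different classes belong to a triple with $\gamma_1+\gamma_2+\gamma_3=0$. The orbit of $(A,B)$ under the corresponding $\SU3$ is a component of the fixed point set of a subtorus, and $B$ generates a copy of $\mathfrak{su}(3)$. By Lemma~\ref{lem:skew}(a),
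\[ |\gamma_j(A)|=\kappa\,b_j,\qquad j=1,2,3, \]
for some $\kappa$. Since two of the $b_j$ are nonzero, $\kappa$ does not depend on the triple. Summing squares over each class gives $\kappa b_1=\kappa b_2=\kappa b_3\neq0$. This is incompatible with $\gamma_1+\gamma_2+\gamma_3=0$, and the proof of Theorem~\ref{thm:main} is complete.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $V$ be reducible and let $M=Gv$ be substantial, principal and taut. Then $G_v$ acts trivially on the normal space of $M$, hence on the normal space of the orbit of each irreducible component of $v$.

Suppose that a summand $V_1$ has multiplicities $1$. Then $G_v$ fixes a Cartan subspace of $V_1$, so it is finite. By Lemma~\ref{lem:one}, $G=G_{v_1}G_w$. Thus the product of the identity components of these two proper subgroups is a finite covering space of $G$. This is impossible, since $\pi_1(G)=0$ and $\pi_3(G)=\Z$.

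Suppose that there is an adjoint summand and $G$ has rank at least two. Then $G_v$ is abelian. This fails for the orbits in the lower part of the table, and for the products $\SO{2p}/\U p\times S^{2p-1}$ and $Q^5\times S^7$.

For the product of $S^9$ and an orbit of pure spinors, $G_v=\SU4$ acts nontrivially on the normal space $\R\oplus\C^5$ of the second factor.

Therefore $G$ is transitive on the spheres of every summand. The sums of this kind that were not excluded are those in the upper part of the table and those in~\eqref{mixed}. They are taut by~\cite{Go}.
\end{proof}

\end{document}
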